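\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bP}{\overline{\mathfrak P}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Torsion in the integral Hodge filtration\\ and a converse to a result of T. Liu}
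\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Over an unramified base, a theorem of Liu restricts the degrees in which the integral Hodge filtration of a crystalline lattice has torsion in its graded pieces. For every $p$-adic field, every set of Hodge--Tate weights and every degree, we determine exactly which torsion modules occur. In particular, the restrictions imposed by the Sen operator are optimal, both for the degree and for the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete discretely valued extension $K/\mathbf Q_p$ with perfect residue field $k$ and ramification index $e$. Fix also a uniformizer $\pi$, with Eisenstein polynomial $E\in W(k)[x]$, and put $\fS=W(k)[[x]]$ with $\varphi(x)=x^p$. A lattice $T$ in a crystalline representation of $G_K$ has a Breuil--Kisin module $\fM$. This is a finite free $\fS$-module with an identification $\varphi^*\fM[1/E]=\fM[1/E]$. The images of the submodules $\Fil^i\varphi^*\fM=\varphi^*\fM\cap E^i\fM$ in $\fM_{\dR}=\varphi^*\fM/E\varphi^*\fM$ form the integral Hodge filtration. The set $\HT(T)$ of Hodge--Tate weights consists of the $i$ with $\gr^i\fM_{\dR}[1/p]\neq0$.

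For $K$ unramified, Liu \cite[Thm.~1.1]{Liu} proved that torsion in $\gr^n\fM_{\dR}$ forces $n\in\HT(T)+p\mathbf Z_{>0}$ and $n\le\max\HT(T)$. Pham \cite{Pham} and Gao--Liu \cite{GL}, following ideas of Bhatt--Lurie and Gee--Kisin, explained this by a Sen operator on $\fM/E\fM$, which they construct for all $K$. Gao--Liu also bound the exponent: for $K$ unramified and weights in $[0,h]$, the torsion is killed by $(h-1)!$. Min \cite{Min} uses the same operator to control the torsion for ramified $K$. In the other direction, Liu notes that \cite[Example 6.8]{GLS}, which has weights $\{0,p+1\}$, has torsion in degree $p$. We know of no general existence result.

The purpose of this note is to replace these restrictions by a classification. For a finite nonempty set $H\subset\mathbf Z$ and $n\in\mathbf Z$, put
\[
P_n(H)=\prod_{r\in H,\ r<n}E'(\pi)(n-r)\quad\text{if }n<\max H,\qquad P_n(H)=1\quad\text{otherwise}.
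\]

\begin{thm}\label{main}
For a finitely generated $\OK$-module $Q$, the following are equivalent.
\begin{enumerate}
\item[(1)] There is a crystalline lattice $T$ with $\HT(T)=H$ and $(\gr^n\fM_{\dR})_{\mathrm{tor}}\simeq Q$.
\item[(2)] $Q$ is killed by $P_n(H)$.
\end{enumerate}
In (1) one can also arrange that $\gr^i\fM_{\dR}$ is torsion free for all $i<n$.
\end{thm}

There is no hypothesis on $p$, $K$ or $H$. Since $E'(\pi)$ is a unit exactly when $e=1$, we obtain the following.

\begin{cor}
\begin{enumerate}
\item[(1)] Some lattice with set of weights $H$ has torsion in degree $n$ if and only if
\[
n\in H+p\mathbf Z_{>0}\text{ and }n<\max H\quad(e=1),\qquad \min H<n<\max H\quad(e>1).
\]
\item[(2)] For $0\le n<h$, the ideal of elements killing $(\gr^n\fM_{\dR})_{\mathrm{tor}}$ for all lattices with weights in $[0,h]$ is generated by $E'(\pi)^n\,n!$.
\item[(3)] The module $\gr^\bullet\fM_{\dR}$ is torsion free for all lattices with set of weights $H$ if and only if $\max H-\min H$ is at most $p$ (for $e=1$), resp.\ at most $1$ (for $e>1$).
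\end{enumerate}
\end{cor}

The implication $(1)\Rightarrow(2)$ of the theorem is a short argument with the Sen operator, of the kind used in \cite{GL,Min}. The new content is the converse. To prove it we drop the requirement that Frobenius map a module to itself, and consider finite chains in which each module is a modification of the Frobenius pullback of the previous one. We construct a chain that starts at the trivial module and ends with a prescribed Sen operator. Changing its last step produces the torsion. A fixed point argument then closes the chain into a cycle, and the direct sum over the cycle is the Breuil--Kisin module of a crystalline lattice.

\begin{remark}
The $x$-adic filtration on prismatic cochains in Section \ref{sec:sen} goes back to Liu--Wang \cite{LW} and Antieau--Krause--Nikolaus \cite{AKN}; see \cite{Pen} for coefficients. Lemma \ref{descent} is in the spirit of the Frobenius pullback square of \cite[\S3.6]{BLa} and the $\mu_p$-equivariance of \cite{BGK}. Lemma \ref{derivation} is a form of the integrality of Kisin's connection in \cite{Bar,GL} and \cite[Appendix A]{BM}. Solving the monodromy condition by approximation is familiar from \cite{LLHLM}.
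\end{remark}

\begin{remark}
Like Liu's theorem, Theorem \ref{main} concerns the set of weights. Our lattices have large rank, and we do not treat prescribed multiplicities. A direct sum gives one lattice that attains the bound in every degree, but we do not classify the families of modules that occur in all degrees at once. Nor do we treat semistable lattices.
\end{remark}

\section{Proof of Main Theorem}

We first prove the bound. We then isolate two statements about matrices and deduce the converse from them. They are proved in Sections \ref{sec:sen} and \ref{sec:close}.

\subsection{The upper bound}

The modules $F_i=\Fil^i\varphi^*\fM/\Fil^{i+1}\varphi^*\fM$, embedded in $\fM/E\fM$ by $E^{-i}$, form a finite increasing filtration with $F_i/F_{i-1}\simeq\gr^i\fM_{\dR}$. By \cite[\S2.1]{Pham} or \cite[\S1.1]{GL}, there is an $\OK$-linear filtered endomorphism $\Theta$ acting on $F_i/F_{i-1}$ by $-iE'(\pi)$.

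\begin{proof}[Proof of $(1)\Rightarrow(2)$]
If $n\ge\max H$, then $\Fil^{n+1}\fM_{\dR}=0$, so $\gr^n\fM_{\dR}$ is a submodule of a free module. Otherwise put $q(\Theta)=\prod_{r\in H,\,r<n}(\Theta+rE'(\pi))$. This operator kills $F_{n-1}[1/p]$. An element of $F_n$ with torsion image in $F_n/F_{n-1}$ lies in $F_{n-1}[1/p]$, so it is killed by $q(\Theta)$. But $q(\Theta)$ acts on $F_n/F_{n-1}$ by $\pm P_n(H)$.
\end{proof}

\subsection{Chains}

\noindent\textbf{Set up.} Write $t=x-\pi$, so that $K[[t]]$ is the $E$-adic completion of $\fS[1/p]$. A prime on a function or a matrix of functions denotes $d/dx$. For $A\in\GL_d(\fS[1/E])$, put
\[
\Fil^i=\fS^d\cap E^iA\fS^d,\qquad \gr^i(A)=\Fil^i/(\Fil^{i+1}+E\,\Fil^{i-1}).
\]
Up to isomorphism, $\gr^\bullet(A)$ depends only on $\GL_d(\fS)A\,\GL_d(\fS)$. It is torsion free if $A$ is diagonal. One has $\gr^i(A)[1/p]\ne0$ exactly when $t^{-i}$ is an elementary divisor of $A$ over $K[[t]]$. If $A$ expresses a basis of $\fM$ in terms of a basis of $\varphi^*\fM$, then $\gr^\bullet(A)=\gr^\bullet\fM_{\dR}$.

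\begin{defn}
A \emph{chain} is a sequence $B_0,\dots,B_N=1$ in $\Mat_d(\fS)$, with $N\ge1$, such that for $0\le j<N$:
\begin{enumerate}
\item[(a)] $B_j=\varphi(B_{j+1})A_j$ with $A_j\in\Mat_d(\fS)\cap\GL_d(\fS[1/E])$;
\item[(b)] $EB_j^{-1}B_j'\in\Mat_d(K[[t]])$.
\end{enumerate}
Its \emph{Sen operator} is the value of $EB_0^{-1}B_0'$ at $x=\pi$.
\end{defn}

\begin{prop}\label{sen}
Let $w_1>\dots>w_d\ge1$ be integers. Let $\Theta\in\Mat_d(\OK)$ be any upper triangular matrix with diagonal entries $E'(\pi)w_1,\dots,E'(\pi)w_d$. There is a chain with Sen operator $\Theta$ such that
\[
A_j=U_j\diag(E^{w_{j,1}},\dots,E^{w_{j,d}}),\qquad U_j\in\GL_d(\fS)\text{ upper unitriangular}.
\]
Here $w_{0,i}=w_i$, while for $j\ge1$ we have $w_{j,i}\in\{0,w_i\}$ and $w_{j,d}=0$.
\end{prop}

\begin{prop}\label{close}
For every chain and all large $s$, there is a crystalline lattice with
\[
\gr^\bullet\fM_{\dR}\simeq\bigoplus_{j=0}^{N-1}\gr^\bullet(A_j)\ \oplus\ \gr^\bullet(1_d)^{\oplus s}.
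\]
\end{prop}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Tate twists of $\mathbf Z_p$ realize any single weight without torsion. By taking direct sums, we may therefore assume that $Q$ is cyclic and nonzero, and we need only find $T$ with $\HT(T)\subseteq H$. After a Tate twist we may assume $\max H=0$. As $P=P_n(H)$ is not a unit, we have $\min H<n<0$. Write
\[
\{r\in H:r<n\}=\{-w_1<\dots<-w_{d-1}\},\qquad w_d=-n,\qquad Q\simeq\OK/(P/\tau),
\]
where $d\ge2$ and $\tau\in\OK$ divides $P$. Apply Proposition \ref{sen} to the matrix $\Theta$ with diagonal $(E'(\pi)w_i)_i$, superdiagonal $(1,\dots,1,\tau)$, and no other nonzero entries.

Put $L=\varphi(B_1)\fS^d$ and $\fN=B_0\fS^d$, and let a hat denote extension of scalars to $K[[t]]$. Then $\widehat L=K[[t]]^d$. By (b), the lattice $\widehat\fN$ is stable under $t\,d/dt$, so it contains the homogeneous components of each of its elements. Hence there is a basis $c_1,\dots,c_d$ of $K^d$ with
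\[
\widehat\fN=\bigoplus_{i=1}^d t^{w_i}K[[t]]c_i.
\]
Define
\[
\fN^+=L\cap\bigl(\widehat\fN+K[[t]]c_d\bigr).
\]
The quotient $L/\fN^+$ is $p$-torsion free, so it has projective dimension at most one over $\fS$. Thus $\fN^+$ is free. Write $\fN^+=\varphi(B_1)A_0^+\fS^d$. The completion of $\fN^+$ is $\widehat\fN+K[[t]]c_d$, which is stable under $t\,d/dt$. So replacing $B_0$ by $\varphi(B_1)A_0^+$ gives another chain.

Apply Proposition \ref{close} to this chain. The elementary divisors of $A_0^+$ are $t^{w_1},\dots,t^{w_{d-1}},1$. Hence the resulting lattice has weights in $\{-w_1,\dots,-w_{d-1},0\}\subseteq H$, and all its torsion comes from $\gr^\bullet(A_0^+)$.

To compute this module, put $\Fil^i=L\cap E^i\fN^+$. It is the intersection of $L$ with
\[
\bigoplus_{m<d}t^{\max(0,i+w_m)}K[[t]]c_m\ \oplus\ t^{\max(0,i)}K[[t]]c_d.
\]
For $i\le n$ this gives $\Fil^i=L\cap E^i\fN$. Therefore $\gr^i(A_0^+)\simeq\gr^i(A_0)$ is torsion free for $i<n$. Using $n+1\le0$, we also get
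\begin{gather*}
E^{-n}\Fil^n=\fN,\qquad E^{1-n}\Fil^{n-1}=\fN\cap E^{w_d+1}L,\\
E^{-n}\Fil^{n+1}=\fN\cap\bigl(t\widehat\fN+t^{w_d}K[[t]]c_d\bigr).
\end{gather*}
The last two modules contain $E\fN$. Identify $\fN/E\fN$ with $\OK^d$ using the columns of $B_0$. Then $E\,d/dx$ acts on it through $\Theta$. By the shape of $A_0$, the image of $E^{1-n}\Fil^{n-1}$ is $\OK^{d-1}\oplus0$. The image of $E^{-n}\Fil^{n+1}$ is the kernel of $\Theta-E'(\pi)w_d$.

A vector $z$ lies in this kernel exactly when
\[
\Theta_{i,i+1}z_{i+1}=E'(\pi)(w_d-w_i)z_i\qquad(1\le i<d).
\]
So the kernel is generated by an integral vector with $z_1=1$ and $z_d=\pm P/\tau$. It follows that $\gr^n(A_0^+)\simeq\OK/(P/\tau)\simeq Q$.
\end{proof}

\section{Chains with prescribed Sen operator}\label{sec:sen}

In this section we prove Proposition \ref{sen}. The matrices $B_j$ are built one row at a time, and each new row is obtained from a prismatic $1$-cocycle.

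\subsection{Preliminaries}

Let $\fS^{(\bullet)}$ be the \v Cech nerve of $(\fS,(E))$ in the absolute prismatic site of $\OK$, and put $R=\fS^{(1)}$. We write the two maps $\fS\to R$ as $f\mapsto f(x)$ and $f\mapsto f(y)$. We regard $R$ as an $\fS$-algebra through the first. We use the following standard facts; see \cite[Prop.~3.13]{BS}, \cite[\S9]{BLb} and \cite[\S4]{Pham}.
\begin{itemize}
\item The rings $\fS^{(i)}$ are $(p,E)$-complete, and flat over $\fS$ through each projection.
\item The ring $R$ is the prismatic envelope obtained by adjoining $a=(y-x)/E(x)$. It is topologically generated over $\fS$ by the $\delta^i(a)$ for $i\ge0$, and $E(y)/E(x)\in R^\times$.
\item The cosimplicial ring $\fS^{(\bullet)}/E$ is the \v Cech nerve of the cover $\mathrm{Spf}(\OK)\to\OK^{\HT}$ of the Hodge--Tate stack. The ring $R/E$ is the completed divided power algebra over $\OK$ on $a$.
\end{itemize}
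Let $\Delta:R\to\fS$ be the diagonal and $\mathcal J$ its kernel. Let $\lin:R\to\OK$ take the coefficient of $a$ modulo $E$.

A \emph{crystal} will mean a finitely generated $\fS$-module $M$ with a descent datum for $\fS^{(\bullet)}$. Let $\nabla:M\to M\otimes R$ be the first differential of its \v Cech complex, and let $Z(M)\subseteq M\otimes R$ be the module of $1$-cocycles. Cocycles are killed by $\Delta$. For the trivial crystal $\fS^d$ we have $\nabla f=f(y)-f(x)$. As $y-x\in ER$, the submodules $EM$ and $(p,x)M$ are subcrystals of $M$. If $pM=0$, so is $xM$.

If $EM=0$, then $M$ is a sheaf on $\OK^{\HT}$ with Sen operator $\lin\circ\nabla$. By \cite[Thm.~2.5]{AHLB}, passing to the Sen operator gives a fully faithful functor $D(\OK^{\HT})\to D(\OK[\Theta])$. Its essential image consists of the $p$-complete complexes $M$ for which $\Theta^p-E'(\pi)^{p-1}\Theta$ is locally nilpotent on the cohomology of $k\otimes^{\mathbf L}_{\OK}M$.

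\begin{lemma}\label{exact}
The functor $Z$ is exact on crystals. If $EM=0$, then $\lin:Z(M)\to M$ is bijective.
\end{lemma}

\begin{proof}
Suppose first that $EM=0$. A cocycle is the same as an extension of the trivial crystal $\OK$ by $M$ together with a lift of $1$. The essential image above is stable under extensions. So a cocycle is the same as an extension of $\OK[\Theta]$-modules together with a lift of $1$. Such data are classified by the image of the lift under $\Theta$, which is $\lin$ of the cocycle. Full faithfulness also gives $H^i(M)=0$ for $i\ge2$.

For general $M$, put $M_i=M/(p,x)^iM$. By d\'evissage, $H^2(M_i)=0$ and the maps $H^1(M_{i+1})\to H^1(M_i)$ are surjective. Passing to the limit gives $H^2(M)=0$. Now $Z$ is left exact by flatness. It is right exact because $H^1$ preserves surjections and coboundaries lift.
\end{proof}

In particular, for a free crystal $\fP$ with reduction $\bP=\fP/p\fP$, we have $Z(\fP)/p=Z(\bP)$ and an exact sequence
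\begin{equation}\label{linseq}
0\to Z(E\fP)\to Z(\fP)\xrightarrow{\ \lin\ }\fP/E\fP\to0.
\end{equation}

Let $\cT$ be the Banach algebra of power series over $W(k)[1/p]$ that converge on $|x|\le|\pi|$. Let $\|\cdot\|$ be its Gauss norm, which is multiplicative, and let $\cT^\circ$ be its unit ball. Then $\|E\|=|p|$ and $\cT/E=K$. Moreover $\varphi(E)/p$ is a unit of $\cT^\circ$.

\begin{lemma}\label{derivation}
There is an $\fS$-linear derivation $D:R\to E^{-1}\cT^\circ$ along $\Delta$ such that
\[
D(f(y))=f',\qquad D\varphi(z)=px^{p-1}\varphi(Dz),\qquad \lin(z)=(E\,Dz)(\pi).
\]
Moreover $\lin$ kills $\varphi(R)$, $\mathcal J^2$ and $\delta(\mathcal J)$.
\end{lemma}

\begin{proof}
Put $\mathcal N=E^{-1}\cT^\circ$, so that $\varphi(\mathcal N)\subseteq p^{-1}\cT^\circ\subseteq\mathcal N$. On the square-zero extension $\mathcal A=\fS\oplus\mathcal N\eta$, the formula
\[
\varphi(f+u\eta)=\varphi(f)+px^{p-1}\varphi(u)\eta
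\]
defines a Frobenius lift. The ring $\mathcal A$ is $(p,E)$-complete and has no $p$-torsion or $E$-torsion. Since the norm is multiplicative, the $p$-power torsion of $\mathcal A/E$ is killed by $p$. So $(\mathcal A,(E))$ is a bounded prism.

The $\delta$-maps $f\mapsto f$ and $f\mapsto f+f'\eta$ from $\fS$ to $\mathcal A$ agree modulo $E$. They therefore define a $\delta$-map $R\to\mathcal A$, which we write as $z\mapsto\Delta(z)+D(z)\eta$. This gives the first two formulas. The map $z\mapsto(E\,Dz)(\pi)$ is a derivation of $R/E$ at $a=0$ sending $a$ to $1$, so it equals $\lin$.

Finally, $D$ kills $\mathcal J^2$ and maps $\varphi(R)$ into $\cT$. For $z\in\mathcal J$ we have $D\delta(z)=x^{p-1}\varphi(Dz)\in\cT$.
\end{proof}

\subsection{Frobenius descent for cocycles}

\begin{lemma}\label{descent}
For a free crystal $\fP$, the map
\[
Z(\fP)\oplus\fP^{\oplus(p-1)}\to Z(E\varphi^*\fP),\qquad(\xi,(q_i))\mapsto\varphi(\xi)+\sum_{i=1}^{p-1}\nabla(x^i\varphi(q_i))
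\]
is bijective. Let $\psi:Z(E\varphi^*\fP)\to Z(\fP)$ be the resulting projection. Modulo $p$, it satisfies
\[
\psi\,Z(x^{e+m}\varphi^*\bP)=Z(x^{\lfloor m/p\rfloor}\bP)\qquad(m\ge0).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{leibniz}
\nabla(x^i\varphi(q))=(y^i-x^i)\varphi(q)+y^i\varphi(\nabla q).
\end{equation}
By Lemma \ref{derivation}, $\lin$ kills this cocycle and also $\varphi(\xi)$. So the map lands in $Z(E\varphi^*\fP)$ by \eqref{linseq}. Both sides are $p$-complete and $p$-torsion free, so we may work modulo $p$.

For $\xi\in Z(\bP)$, let $\ord\xi$ be the largest $m$ with $\xi\in Z(x^m\bP)$. The corresponding filtration is complete. By Lemma \ref{exact}, $\lin$ identifies its $m$th graded piece with $x^m\bP/x^{m+1}\bP$.

We compute $\ord$ using $\Ainf=W(\mathcal O_{\mathbf C}^\flat)$, where $\mathbf C$ is a completed algebraic closure of $K$. Let $\pi^\flat$ and $\epsilon$ be the usual systems of $p$-power roots of $\pi$ and of $1$. Normalize the valuation $v$ of $\mathbf C^\flat$ by $v(\pi^\flat)=1$. Let $\gamma:R\to\Ainf$ be the map of prisms with $x\mapsto[\pi^\flat]$ and $y\mapsto[\epsilon\pi^\flat]$.

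Put $\mu_1=[\epsilon^{1/p}]-1$. Then $\gamma(a)$ is a unit multiple of $[\pi^\flat]\mu_1$, so its reduction modulo $p$ has valuation
\[
\alpha=1+\frac{e}{p-1}.
\]
The ideal $(\mu_1)$ is stable under $\delta$, and $\delta([\pi^\flat]u)=[\pi^\flat]^p\delta(u)$. Hence $\gamma(\delta^ia)\in[\pi^\flat]^p\mu_1\Ainf$ for $i\ge1$. So every nonconstant monomial in the $\delta^i(a)$, other than $a$ itself, has $v\circ\gamma\ge\alpha+1$ modulo $p$. These monomials are killed by $\lin$. It follows that $v(\gamma z)\ge\alpha$ for $z\in\mathcal J/p$, with equality exactly when $\lin(z)$ is nonzero in $k$.

Define the valuation of a vector as the minimum of the valuations of its coordinates. Applying the above to the coordinates of $x^{-\ord\xi}\xi$ gives
\begin{equation}\label{val}
v(\gamma\xi)=\ord\xi+\alpha.
\end{equation}
The same holds for cocycles of $\varphi^*\bP$. Modulo $p$, Frobenius raises coordinates to the $p$th power. Hence
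\[
\ord\varphi(\xi)=e+p\ord\xi+(p-1).
\]
Now let $q\in x^m\bP\smallsetminus x^{m+1}\bP$ and $1\le i\le p-1$. Under $\gamma$, the first term of \eqref{leibniz} has valuation $i+pm+ep/(p-1)$. By \eqref{val}, the second has valuation at least $i+p(m+\alpha)$, which is larger. Therefore
\[
\ord\nabla(x^i\varphi(q))=e+pm+(i-1).
\]

These two formulas match the graded pieces of the source bijectively with the graded pieces of the target, which are indexed by the integers $\ge e$. Each induced map is an injective Frobenius-semilinear map between $k$-vector spaces of dimension $\operatorname{rank}\fP$. As $k$ is perfect, each is bijective. So our map is an isomorphism of complete filtered groups.

In particular, $Z(x^{e+m}\varphi^*\bP)$ projects onto the set of $\xi$ with $p\ord\xi+p-1\ge m$. This condition is equivalent to $\ord\xi\ge\lfloor m/p\rfloor$.
\end{proof}

\subsection{Realizing cocycles as coboundaries}

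For a subcrystal $\fP\subseteq\fS^d$, we identify $\varphi^*\fP$ with the $\fS$-span of $\varphi(\fP)$.

\begin{prop}\label{key}
Given integers $g,J\ge1$, there is $N>J$ with the following property. Let $\fP_0,\dots,\fP_N$ be free subcrystals of $\fS^d$, with $\fP_N=\fS^d$, such that:
\begin{enumerate}
\item[(i)] $E^g\varphi^*\fP_{j+1}\subseteq\fP_j\subseteq E\varphi^*\fP_{j+1}$ for $j<N$, and the first inclusion is an equality for $j\ge J$;
\item[(ii)] $E^g\varphi^*\fP_1\subseteq E\fP_0$.
\end{enumerate}
Then for every $\theta\in\fP_0/E\fP_0$ there are $\rho_0,\dots,\rho_N\in\fS^d$, with $\rho_N=0$, such that
\[
\rho_j-\varphi(\rho_{j+1})\in\varphi^*\fP_{j+1},\qquad\nabla\rho_j\in Z(\fP_j),\qquad\lin(\nabla\rho_0)=\theta.
\]
\end{prop}

\begin{proof}
Define integers by
\[
m_0=0,\qquad m_{j+1}=\lfloor(m_j+e(g-1))/p\rfloor.
\]
This sequence is nondecreasing and bounded. Choose $\nu\ge1$ such that it is constant for $j\ge\nu$. We take $N=J+c\nu$, where $c\ge1$ is chosen in Step 2 and depends only on $K$ and $g$.

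\medskip\noindent\emph{Step 1: a cocycle that becomes small under $\psi$.}
By (i) and Lemma \ref{descent}, we have maps $\psi:Z(\fP_j)\to Z(\fP_{j+1})$. Modulo $p$ they satisfy
\[
\psi\,Z(x^m\bP_j)\supseteq Z\bigl(x^{\lfloor(m+e(g-1))/p\rfloor}\bP_{j+1}\bigr),
\]
with equality for $j\ge J$.

Put $I_j=\psi^jZ(E\fP_0)$. By (ii), $I_0$ contains $Z(E^g\varphi^*\fP_1)$. So the image of $I_1$ in $Z(\bP_1)$ contains $Z(x^{m_1}\bP_1)$. By induction, the image of $I_j$ in $Z(\bP_j)$ contains $Z(x^{m_j}\bP_j)$ for all $j\ge1$.

For $J\le j\le N-\nu$ we have $\psi^\nu Z(\bP_j)=Z(x^{m_\nu}\bP_{j+\nu})$, and $m_\nu=m_{j+\nu}$. Thus
\[
\psi^\nu Z(\fP_j)\subseteq I_{j+\nu}+pZ(\fP_{j+\nu}).
\]
Applying this $c$ times gives $\psi^NZ(\fP_0)\subseteq I_N+p^cZ(\fP_N)$.

Lift $\theta$ to $\xi_0\in Z(\fP_0)$ using \eqref{linseq}. After changing $\xi_0$ by an element of $Z(E\fP_0)$, we may assume that the cocycles $\xi_j=\psi^j\xi_0$ satisfy $\xi_N\in p^cZ(\fS^d)$. By the definition of $\psi$,
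\begin{equation}\label{recursion}
\xi_j=\varphi(\xi_{j+1})+\nabla b_j\qquad\text{with }b_j\in\varphi^*\fP_{j+1}.
\end{equation}

\medskip\noindent\emph{Step 2: integration and truncation.}
We have $D\xi_N\in p^cE^{-1}(\cT^\circ)^d$. Its expansion $\sum\lambda_ix^i$ at the origin therefore satisfies $|\lambda_i|\,|\pi|^i\le|p|^{c-1}$. So the primitive
\[
f=\sum_{i\ge0}\lambda_i\frac{x^{i+1}}{i+1}
\]
converges on $|x|\le|\pi|^p$. Its norm there is at most $\kappa|p|^c$, where $\kappa$ depends only on $K$. Choose $c$ so that $\kappa|p|^{c-2g}\le1$.

Put
\begin{equation}\label{G}
G_N=1,\qquad G_j=E^g\varphi(G_{j+1})=\prod_{i=0}^{N-j-1}\varphi^i(E)^g.
\end{equation}
By (i) and (ii), $G_j\fS^d\subseteq\fP_j$ and $G_0\fS^d\subseteq E\fP_0$.

For $j<N$, the series $\varphi^{N-j}(f)$ has norm at most $\kappa|p|^c$ on the closed disc of radius $\varrho_j=|\pi|^{1/p^{N-j-1}}$. This disc contains all roots of $G_j$. Let $r_j$ be the remainder of $\varphi^{N-j}(f)$ under Weierstrass division by $G_j$, and put $r_N=0$. The norm of $r_j$ on the disc is again at most $\kappa|p|^c$. Since $\deg G_j<2eg\,p^{N-j-1}$, its coefficients have absolute value at most
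\[
\kappa|p|^c\varrho_j^{-\deg G_j}\le\kappa|p|^{c-2g}\le1.
\]
So $r_j\in W(k)[x]^d$. By construction, $r_j-\varphi(r_{j+1})$ is divisible by the monic polynomial $\varphi(G_{j+1})$. Hence it lies in $\varphi^*\fP_{j+1}$.

Define $\beta_N=0$ and $\beta_j=\varphi(\beta_{j+1})+b_j$, and put
\[
\rho_j=r_j+\beta_j,\qquad f_j=\varphi^{N-j}(f)+\beta_j.
\]
Then $\rho_j-\varphi(\rho_{j+1})\in\varphi^*\fP_{j+1}$. By \eqref{recursion} and Lemma \ref{derivation}, $f_j'=D\xi_j$. For $j<N$ we have $\rho_j\equiv f_j$ modulo $G_j\cT^d$. Since $EG_j'/G_j\in\cT$, we obtain
\begin{equation}\label{congruence}
E\rho_j'\equiv E\,D\xi_j\pmod{G_j\cT^d}.
\end{equation}
In particular $E\rho_j'\in\fP_j\otimes\cT$.

\medskip\noindent\emph{Step 3: the coboundaries lie in $Z(\fP_j)$.}
We use descending induction on $j$. The inductive hypothesis gives
\[
\nabla\rho_j=\varphi(\nabla\rho_{j+1})+\nabla(\rho_j-\varphi(\rho_{j+1}))\in Z(\varphi^*\fP_{j+1})\subseteq Z(E^{-g}\fP_j).
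\]
Suppose $\nabla\rho_j\in Z(E^{-i}\fP_j)$ with $i\ge1$. Its image under $\lin$ in the free $\OK$-module $E^{-i}\fP_j/E^{1-i}\fP_j$ is the class of $E\rho_j'$, which is zero. By \eqref{linseq}, $\nabla\rho_j\in Z(E^{1-i}\fP_j)$. Repeating this gives $\nabla\rho_j\in Z(\fP_j)$.

Finally, \eqref{congruence} and $G_0\fS^d\subseteq E\fP_0$ give $\lin(\nabla\rho_0)=\lin(\xi_0)=\theta$.
\end{proof}

\subsection{Adding a row}

\begin{proof}[Proof of Proposition \ref{sen}]
We argue by induction on $d$, proving in addition that
\begin{equation}\label{crystal}
B_j(x)^{-1}B_j(y)\in\GL_d(R)\quad\text{for all }j.
\end{equation}
Applying $D$ shows that \eqref{crystal} implies condition (b). For $d=1$, take $N=1$ and $B_0=E^{w_1}$.

Let $d>1$. Let $(\tilde B_j)_{0\le j\le J}$ be the chain given by induction for $w_2,\dots,w_d$ and the lower right block of $\Theta$. Extend it by $\tilde B_j=1$ for $j>J$, and write $\tilde A_j=\tilde U_j\diag(E^{w_{j,i}})_{i\ge2}$ for its steps. Put $g=w_1$. Take $N$ from Proposition \ref{key} and $G_j$ from \eqref{G}.

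The matrices $C_j=G_j\tilde B_j^{-1}$ satisfy $C_N=1$ and
\[
C_j=\diag(E^{g-w_{j,i}})_{i\ge2}\,\tilde U_j^{-1}\varphi(C_{j+1}).
\]
Let $\fP_j\subseteq\fS^{d-1}$ be the span of the rows of $C_j$. It is a subcrystal, by \eqref{crystal} for $\tilde B_j$ and because $G_j(y)/G_j(x)$ is a unit. The exponents $g-w_{j,i}$ lie between $1$ and $g$. They equal $g$ for $j\ge J$. They are at most $g-1$ for $j=0$, because $w_i\ge1$. So (i) and (ii) hold.

Apply Proposition \ref{key} with $\theta=(\Theta_{12},\dots,\Theta_{1d})\,C_0$, and set
\[
B_j=\begin{pmatrix}1&\rho_j\\0&1\end{pmatrix}\begin{pmatrix}G_j&0\\0&\tilde B_j\end{pmatrix}.
\]
Then $B_N=1$, and
\[
A_j=\begin{pmatrix}1&(\rho_j-\varphi(\rho_{j+1}))\,\varphi(C_{j+1})^{-1}\\0&1\end{pmatrix}\begin{pmatrix}E^g&0\\0&\tilde A_j\end{pmatrix}.
\]
This has the required shape, since $\rho_j-\varphi(\rho_{j+1})\in\varphi^*\fP_{j+1}$.

The matrix $B_j(x)^{-1}B_j(y)$ is block triangular with invertible diagonal blocks. Its upper right block is
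\[
(\nabla\rho_j)\,C_j(x)^{-1}\cdot\tilde B_j(x)^{-1}\tilde B_j(y).
\]
This has entries in $R$ because $\nabla\rho_j\in Z(\fP_j)$. So \eqref{crystal} holds.

The first row of $EB_0^{-1}B_0'$ is $(EG_0'/G_0,\ E\rho_0'C_0^{-1})$. At $x=\pi$ it equals $(E'(\pi)w_1,\Theta_{12},\dots,\Theta_{1d})$. The other rows are correct by induction.
\end{proof}

\section{Closing up a chain}\label{sec:close}

We finish by proving Proposition \ref{close}, using the classical theory of Breuil--Kisin modules. Embed $\fS$ in $\Ainf$ by $x\mapsto[\pi^\flat]$. Put $K_\infty=\bigcup_iK(\pi^{1/p^i})$, and let $T(\fM)=(\fM\otimes_\fS W(\mathbf C^\flat))^{\varphi=1}$, a representation of $G_{K_\infty}$. We need three known facts.
\begin{enumerate}
\item[(K1)] The functor $\fM\mapsto T(\fM)$ is fully faithful \cite[Prop.~2.1.12]{Kis}.
\item[(K2)] Suppose that the pullback of $\fM$ to the open unit disc carries a meromorphic connection compatible with Frobenius. Suppose its only poles are simple poles at zeros of the $\varphi^i(E)$, $i\ge0$. Then $T(\fM)[1/p]$ extends to a crystalline representation of $G_K$ \cite[Thm.~1.2.15, Cor.~1.3.15, Prop.~2.1.5]{Kis}.
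\item[(K3)] Let $\fM^\circ$ be the Breuil--Kisin module of a crystalline lattice $T^\circ$. The action of $G_K$ on $\fM^\circ\otimes W(\mathbf C^\flat)=T^\circ\otimes W(\mathbf C^\flat)$ satisfies $(\sigma-1)\fM^\circ\subseteq[\pi^\flat]\,\fM^\circ\otimes\Ainf$ for all $\sigma\in G_K$ \cite[Prop.~7.1.10]{Gao}.
\end{enumerate}
These are stated in the references for effective modules. The general case follows by a Tate twist.

\begin{proof}[Proof of Proposition \ref{close}]
Choose $w\ge1$ such that every $E^wA_j^{-1}$ has entries in $\fS$. We give $\Mat_d(\cT)$ the maximum norm on entries.

\medskip\noindent\emph{Step 1: a fixed point.}
Let $Y\in\Mat_d(\cT)$ satisfy $\|Y-1\|<|p|^w$. Let $u(Y)$ be the remainder of $\varphi(Y)$ on division by $E^w$. Then $u(Y)-1$ has degree less than $ew$ and norm less than $|p|^w$. So its coefficients lie in $pW(k)$, and $u(Y)\in\GL_d(\fS)$.

The map $Y\mapsto\varphi(Y)u(Y)^{-1}$ is $1$-Lipschitz, fixes $1$, and takes values in $1+E^w\Mat_d(\cT)$. Therefore
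\[
\Phi_j(Y)=A_j^{-1}\varphi(Y)u(Y)^{-1}A_j
\]
lies in $\Mat_d(\cT)$. The map $\Phi_j$ fixes $1$ and is $|p|^{-w}$-Lipschitz.

For $Y$ in the ball $\mathcal B=\{\|Y-1\|\le|p|^{wN+1}\}$, define $Y_N=Y$ and $Y_j=\Phi_j(Y_{j+1})$. Then $\|Y_j-1\|\le|p|^{wj+1}$, so all $Y_j$ are defined and invertible. Put
\[
\Gamma(Y)=(B_0Y_0)(0)^{-1}B_0Y_0\in1+x\Mat_d(\cT).
\]
The map $\Gamma$ is bounded and Lipschitz on $\mathcal B$. The operator $\varphi^s$ has norm at most $|\pi|^{p^s-1}$ on $x\cT$. So for all large $s$, the map $Y\mapsto\varphi^s(\Gamma(Y))$ is a contraction of $\mathcal B$. Take such an $s$ with $p^s>ew$, and let $Y$ be the fixed point.

Put $\ell=N+s$, and define
\begin{align*}
\mathsf B_j&=B_jY_j,&\mathsf A_j&=u(Y_{j+1})^{-1}A_j&&(0\le j<N),\\
\mathsf B_j&=\varphi^{\ell-j}(\Gamma(Y)),&\mathsf A_j&=1&&(N\le j<\ell).
\end{align*}
Put also $\mathsf B_\ell=\Gamma(Y)=\mathsf B_0(0)^{-1}\mathsf B_0$. The fixed point equation says that $\mathsf B_N=Y=B_NY_N$. It follows that
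\begin{equation}\label{cycle}
\mathsf B_j=\varphi(\mathsf B_{j+1})\mathsf A_j\qquad(0\le j<\ell).
\end{equation}

Let $\fM=\bigoplus_{j\in\mathbf Z/\ell}\fM_j$, where $\fM_j$ is free with basis $\mathbf e_j=(e_{j,1},\dots,e_{j,d})$. Define Frobenius by $\mathbf e_j=\varphi(\mathbf e_{j+1})\mathsf A_j$. Since $u(Y_{j+1})\in\GL_d(\fS)$, the graded module $\gr^\bullet\fM_{\dR}$ is the one in the statement. It remains to show that $\fM$ comes from a crystalline lattice.

\medskip\noindent\emph{Step 2: the connection.}
The matrices $\omega_j=\mathsf B_j^{-1}\mathsf B_j'$ satisfy $\omega_\ell=\omega_0$. They are holomorphic on $|x|\le|\pi|$, except for at most simple poles along $E=0$. For $j<N$ this follows from (b) and $Y_j\in\GL_d(\cT)$. For $N\le j<\ell$ it holds because $\mathsf B_j\in\GL_d(\cT)$.

By \eqref{cycle},
\[
\omega_j=px^{p-1}\mathsf A_j^{-1}\varphi(\omega_{j+1})\mathsf A_j+\mathsf A_j^{-1}\mathsf A_j'.
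\]
This says that the connection sending $\mathbf e_j$ to $\mathbf e_j\omega_j\,dx$ is compatible with Frobenius. The formula also extends the $\omega_j$ successively to the discs $|x|\le|\pi|^{1/p^i}$. As $\mathsf A_j$ is invertible away from $E=0$, the only poles that appear are simple poles at zeros of the $\varphi^i(E)$. By (K2), $T(\fM)[1/p]$ extends to a crystalline representation $V$.

\medskip\noindent\emph{Step 3: stability of the lattice.}
Choose a $G_K$-stable lattice in $V$, with Breuil--Kisin module $\fM^\circ$. By (K1), $\fM[1/p]=\fM^\circ[1/p]$. Fix $\sigma\in G_K$, and write
\[
\sigma(\mathbf e_j)=\mathbf e_j+\sum_i\mathbf e_iX_{ij}.
\]
By (K3), and because $\sigma(f)\equiv f$ modulo $[\pi^\flat]$ for $f\in\fS$, the blocks $X_{ij}$ have entries in $[\pi^\flat]\Ainf[1/p]$.

Suppose that they are not all integral. Let $c\ge1$ be minimal such that all $p^cX_{ij}$ have entries in $\Ainf$. These entries lie in $[\pi^\flat]\Ainf$, because $\Ainf/[\pi^\flat]$ is $p$-torsion free. Let $\overline X_{ij}$ be the reduction of $p^cX_{ij}$ modulo $p$, and put $v_i=\min_jv(\overline X_{ij})$. Then $v_i\ge1$ for all $i$, and some $v_i$ is finite.

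The action of $\sigma$ commutes with Frobenius, and $\mathsf A_j\in\GL_d(W(\mathbf C^\flat))$. Since $c\ge1$, we get
\[
\overline X_{ij}=\mathsf A_i^{-1}\varphi(\overline X_{i+1,j+1})\,\sigma(\mathsf A_j)\qquad\text{over }\mathbf C^\flat.
\]
Hence $v_i\ge pv_{i+1}-ew$ for all $i$, and $v_i\ge pv_{i+1}$ for $N\le i<\ell$. In particular $v_N\ge p^s>ew$.

If $v_{i+1}>ew$ is finite, then $v_i>v_{i+1}$. If $v_{i+1}$ is infinite, so is $v_i$. Going once around the cycle from $N$ shows that $v_N$ is infinite, and then that every $v_i$ is infinite. This is a contradiction.

Thus $G_K$ preserves $\fM\otimes\Ainf$, and hence the lattice $T(\fM)\subset V$. By (K1), $\fM$ is the Breuil--Kisin module of this crystalline lattice.
\end{proof}

\end{document}
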